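\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, a4wide, hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pin}{\mathrm{Pin}^+}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ttimes}{\mathbin{\tilde{\times}}}

\begin{document}
\title[Stably exotic four-manifolds without stabilization]{Stably exotic four-manifolds without stabilization and free cyclic actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cappell and Shaneson showed how to change the smooth structure of a non-orientable four-manifold along an orientation-reversing loop of order two. In the absence of such a loop, the known constructions of the same kind require a connected summand $S^2\times S^2$. We prove that both hypotheses can be replaced by a weaker one: the existence of a framed sphere whose meridian commutes with the square of an orientation-reversing loop. For every $n$ divisible by four, this gives an exotic smooth structure on a non-orientable $\Pin$ four-manifold with fundamental group $\Z/n$ and the least possible Euler characteristic. We also show that its universal cover is standard, so that $\Z/n$ has an exotic free action on $\#^{n-1}S^2\times S^2$.
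\end{abstract}

\maketitle

Two closed smooth four-manifolds are \textit{stably diffeomorphic} if they become diffeomorphic after connected sum with copies of $S^2\times S^2$. By a theorem of Gompf (\cite{Go1}), homeomorphic orientable four-manifolds are always stably diffeomorphic. Non-orientable ones need not be, and we call a pair which is homeomorphic but not stably diffeomorphic \textit{stably exotic}. The first example is the fake $\mathbb{R}P^4$ of Cappell and Shaneson (\cite{CS}), whose construction applies whenever the fundamental group has an orientation-reversing element of order two. The difference between the two smooth structures is detected by $\Pin$ bordism (\cite{St}, \cite{KT}).
\par
For other fundamental groups one pays a price in Euler characteristic. Kreck's examples (\cite{Kr}) are of the form $X\#K3$ and $X\#11(S^2\times S^2)$, and Akbulut's fake $(S^1\ttimes S^3)\#(S^2\times S^2)$ (\cite{Ak1}, \cite{Ak2}) brings the number of added summands down to one. These constructions have been developed in several directions, see \cite{HKT}, \cite{To} and \cite{BT}. The question of which fundamental groups occur if arbitrarily many summands are allowed is studied in \cite{KP}, and non-orientable exotic structures of a different nature are constructed in \cite{Bay}.
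\\
\par
Here we address the problem of removing the last summand. The basic case is that of a cyclic group of order divisible by four, in which the element of order two preserves the orientation. We use the following notation.
\begin{itemize}
\item For a closed smooth four-manifold $X$ with $w_2(X)=0$, we denote by $\B(X)\subset\Omega_4^{\Pin}=\Z/16$ the set of bordism classes of all the $\Pin$ structures on $X$. It is an invariant of stable diffeomorphism.
\item For $n$ even, $R_n$ is the manifold obtained from the non-orientable bundle $S^1\ttimes S^3$ by surgery on the $n$th power of a generator of the fundamental group, with the framing for which $w_2(R_n)=0$. It is non-orientable, with fundamental group $\Z/n$ and Euler characteristic $2$.
\end{itemize}

\begin{thm}\label{cyclic}
For every even $n\geq4$ there is a smooth manifold $R_n'$ which is homeomorphic but not stably diffeomorphic to $R_n$. The universal covers of $R_n$ and $R'_n$ are both diffeomorphic to $\#^{n-1}S^2\times S^2$. If $n$ is divisible by four, no closed non-orientable four-manifold with $w_2=0$ and fundamental group $\Z/n$ has smaller Euler characteristic.
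\end{thm}

In particular $\Z/4$ has two smooth free actions on $\#^3S^2\times S^2$ which are topologically but not smoothly conjugate. When $n\equiv2\pmod 4$, the existence of an exotic structure on $R_n$ follows from \cite{CS}. When $n$ is divisible by four, the smallest example previously available was, to our knowledge, the one on $R_n\#(S^2\times S^2)$ coming from Akbulut's manifold.
\par
The first assertion of Theorem \ref{cyclic} is a special case of a result valid for any fundamental group. Recall that the topological $s$-cobordism theorem holds in this dimension for \textit{good} groups, a class which includes finite and polycyclic groups (\cite{FQ}).

\begin{thm}\label{main}
Let $X$ be a closed connected smooth four-manifold with $w_2(X)=0$. Suppose $S\subset X$ is a smoothly embedded two-sphere with trivial normal bundle, and that a meridian of $S$ commutes in $\pi_1(X\setminus S)$ with the square of an orientation-reversing element. Then there is a smooth manifold $X'$ which is topologically $s$-cobordant to $X$ and satisfies
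\begin{equation*}
\B(X')=\B(X)+8.
\end{equation*}
If $\pi_1(X)$ is good, then $X'$ is homeomorphic to $X$.
\end{thm}

The two classical constructions are the two degenerate cases of this statement. If $\pi_1(X)$ has an orientation-reversing element of order two, we can take $S$ to be an unknotted sphere in a ball, and we recover the manifolds of Cappell and Shaneson. If $X$ has a summand $S^2\times S^2$, we can take $S$ to be one of its factors, whose meridian is trivial, and we recover Akbulut's result. In general the hypothesis can often be read off from a presentation.

\begin{cor}\label{pres}
Let $\pi=\langle g_1,\dots,g_k\mid r_1,\dots,r_l\rangle$ be a good group and $w:\pi\rightarrow\{\pm1\}$ a homomorphism. Suppose that in the group $\langle g_1,\dots,g_k\mid r_2,\dots,r_l\rangle$ the word $r_1$ commutes with $a^2$ for some $a$ with $w(a)=-1$. Then there is a stably exotic pair with fundamental group $\pi$, orientation character $w$ and Euler characteristic $2(1-k+l)$.
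\end{cor}

\begin{example}
The quaternion group of order $4m$ is the quotient of the Klein bottle group $\langle u,v\mid vuv^{-1}u\rangle$ by the relator $u^mv^{-2}$. This relator and all squares lie in the abelian subgroup $\langle u,v^2\rangle$. Hence for every non-trivial $w$ we obtain a stably exotic pair of Euler characteristic $2$.
\end{example}

\begin{example}
Torsion is not needed. By a theorem of Nielsen, a matrix $C\in GL_2(\Z)$ lifts to an automorphism $\varphi$ of the free group $\langle u,v\rangle$ with $\varphi([u,v])=[u,v]^{\pm1}$. In $\langle u,v\rangle\rtimes_\varphi\Z$ the element $[u,v]$ commutes with the square of the stable letter $a$. Taking $w(a)=-1$ and $w(u)=w(v)=1$, we obtain a stably exotic pair of Euler characteristic $2$ with fundamental group $\Z^2\rtimes_C\Z$, for instance $\Z^3$.
\end{example}

Let us explain the idea. Cappell and Shaneson replace a neighborhood of an orientation-reversing loop $a$ by the mapping torus of a matrix $A\in GL_3(\Z)$ of determinant $-1$ acting on a punctured three-torus. If $a$ has order $n$, the fundamental group $\Z^3$ of the fiber dies precisely when $A^n-1$ is invertible over $\Z$. This never happens when $n$ is divisible by four. Indeed, if the characteristic polynomial $t^3+pt^2+qt+1$ is a unit at $t=i$, then $p+q$ is $1$ or $3$, so that its value at $t=1$ is $3$ or $5$.
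\par
We kill $\Z^3$ in a different way. We view $X$ as the result of surgery on a loop $r$, the meridian of $S$. After inserting the mapping torus we do surgery on $rx$ instead of $r$, where $x$ is a loop in the fiber. This forces $x$ to commute with $a^2$, which is enough to kill it for the original matrix of \cite{CS}, and the Euler characteristic is unchanged. The polynomial identity which kills $x$ also provides the pair of algebraically cancelling handles in the $s$-cobordism.
\par
The method does need a sphere, and it leaves the following more general question open.

\begin{question}
Does the conclusion of Theorem \ref{main} hold for every closed smooth four-manifold with $w_2=0$ which has an orientation-reversing loop of finite order?
\end{question}

\textit{Organization of the paper. }Section \ref{torus} collects the facts we need about the Cappell-Shaneson mapping torus. Section \ref{construction} contains the proofs of Theorem \ref{main} and Corollary \ref{pres}. In Section \ref{covers} we identify the universal covers and complete the proof of Theorem \ref{cyclic}.

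\vspace{0.5cm}
\section{The Cappell-Shaneson mapping torus}\label{torus}

After fixing conventions, we prove two lemmas about the mapping torus. The first is known (\cite{St}). The second is a version of Akbulut's result (\cite{Ak1}) in which we keep track of a basis of the second homotopy group.
\\
\par
\textbf{$\Pin$ structures. }We refer to \cite{KT} for the following facts. A smooth manifold $M$ has a $\Pin$ structure if and only if $w_2(TM)=0$, and in that case $H^1(M;\Z/2)$ acts freely and transitively on the set of such structures. On an oriented manifold they are the same as spin structures. We have $\Omega_4^{\Pin}=\Z/16$, and a closed spin four-manifold of signature $16k$ represents $8k$. The spin structure on $T^3$ given by the translation invariant framing, which we call the \textit{Lie structure}, bounds a spin four-manifold whose signature is $8$ modulo $16$.
\par
The $\Pin$ structures on $X\#(S^2\times S^2)$ correspond bijectively to those on $X$, and $S^2\times S^2$ bounds. This is why $\B(X)$ is an invariant of stable diffeomorphism.

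\vspace{0.3cm}
\textbf{Surgery on loops. }Let $M$ be a closed connected $\Pin$ four-manifold. An embedded orientation-preserving loop has two framings up to homotopy. The $\Pin$ structure extends over the trace of the surgery for exactly one of them, which we call \textit{compatible}. Homotopic links of circles in a four-manifold are isotopic, so compatible surgery on a tuple $(g_1,\dots,g_k)$ of orientation-preserving elements of $\pi_1(M)$ is well defined up to diffeomorphism. The result is unchanged by Nielsen moves on the tuple, as replacing $g_i$ by $g_ig_j$ is a handle slide in the trace. Compatible surgery on the trivial element is connected sum with $S^2\times S^2$.
\par
Let $V$ be the trace of such a surgery, from $M$ to $M'$, and set $\pi=\pi_1(V)=\pi_1(M')$. The $2$-handles, based and oriented according to the $g_i$, form a basis $h_1,\dots,h_k$ of $H_2(V,M;\Z\pi)$. Inclusion defines a map of left $\Z\pi$-modules
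\begin{equation*}
j:\pi_2(M')=H_2(M';\Z\pi)\rightarrow H_2(V,M;\Z\pi)=\bigoplus_i\Z\pi\cdot h_i
\end{equation*}
with the following properties.
\begin{enumerate}
\item[(a)] The coefficient of $h_i$ in $j(z)$ is the equivariant intersection number of $z$ with the belt sphere of $h_i$, suitably based and oriented.
\item[(b)] Let $K$ be the kernel of $\pi_1(M)\rightarrow\pi$, so that $H_1(M;\Z\pi)=K^{\mathrm{ab}}$ with $\pi$ acting by conjugation. Then the image of $j$ is the kernel of the map $\bigoplus\Z\pi\cdot h_i\rightarrow K^{\mathrm{ab}}$ sending $h_i$ to $g_i$.
\end{enumerate}
Property (b) is the exact sequence of the pair $(V,M)$, together with the fact that $H_2(M';\Z\pi)\rightarrow H_2(V;\Z\pi)$ is onto, because $V$ is built from $M'$ by attaching $3$-handles.

\vspace{0.3cm}
\textbf{The mapping torus. }Set $\Lambda=\Z[t,t^{-1}]$ and
\begin{equation*}
\Delta(t)=t^3-t+1,\qquad A=\left(\begin{matrix}0&0&-1\\1&0&1\\0&1&0\end{matrix}\right).
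\end{equation*}
The matrix $A$ has determinant $-1$. Letting $t$ act by $A$ identifies $\Z^3$ with $\Lambda/(\Delta)$, the generator being the first basis vector, which we denote by $x$. Everything that follows depends on the identity
\begin{equation}\label{identity}
\Delta(t)-t(t^2-1)=1.
\end{equation}
It shows that $A(A^2-1)=-1$, and in particular that $A-1$ is invertible over $\Z$.
\par
For $B\in GL_3(\Z)$ we write $M_B$ for the mapping torus of $B$ acting on $T^3=\mathbb{R}^3/\Z^3$. The fundamental group of $M_A$ is
\begin{equation*}
\Gamma=\Z^3\rtimes\langle t\rangle,\qquad tvt^{-1}=Av,
\end{equation*}
where $t$ is represented by the zero section. A closed tubular neighborhood $N$ of the zero section is the non-orientable $D^3$-bundle over the circle. We set $E=M_A\setminus\mathrm{int}N$, so that $\pi_1(E)=\Gamma$.

\begin{lemma}\label{eight}
The manifold $M_A$ has two $\Pin$ structures. They restrict to the two $\Pin$ structures on $N$, they both restrict to the Lie structure on a fiber, and they both represent $8\in\Omega_4^{\Pin}$.
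\end{lemma}
\begin{proof}
The tangent bundle of $M_A$ is pulled back from the circle, so $w_2=0$. As $A-1$ is invertible, the restriction $H^1(M_A;\Z/2)\rightarrow H^1(N;\Z/2)=\Z/2$ is an isomorphism, and the first two assertions follow. The restriction to a fiber of a $\Pin$ structure is preserved by $A$. The Lie structure is preserved by $A$, and it is the only one with this property because $A$ fixes no non-zero element of $H^1(T^3;\Z/2)$.
\par
Let $P$ be a spin four-manifold bounding the Lie structure, and attach $P\times[-1,1]$ to $M_A\times[0,1]$ along a bicollar of a fiber in $M_A\times\{1\}$. This is a $\Pin$ bordism from $M_A$ to
\begin{equation*}
P\cup (T^3\times[0,1])\cup P.
\end{equation*}
This manifold is orientable, and since $A$ reverses the orientation of the fiber the two copies of $P$ appear in it with the same orientation. Its signature is therefore $\pm2\sigma(P)\equiv16\pmod{32}$, so it represents $8$.
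\end{proof}

Represent $x$ by a loop in a fiber, disjoint from $N$. By Lemma \ref{eight} its compatible framing is the same for the two $\Pin$ structures. Let $M'$ and $E'$ be the results of compatible surgery on $x$ in $M_A$ and $E$ respectively. They have fundamental group $\langle t\rangle$, and $\partial E'=\partial N$. For $z\in\pi_2(M')$ we write $j(z)=\xi(z)h_x$, and we use the same letter $\xi$ for the composite $\pi_2(E')\rightarrow\pi_2(M')\rightarrow\Lambda$.
\par
We will use two results of topological four-manifold theory.
\begin{enumerate}
\item[(i)] In a compact connected four-manifold with good fundamental group, consider two framed immersed spheres whose self-intersection numbers $\mu$ vanish and whose equivariant intersection number is $1$. Then they are homotopic to the two factors of a topological connected summand $S^2\times S^2$ (\cite[Chapter 10]{FQ}, see also \cite{PRT}).
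\item[(ii)] A homotopy equivalence of compact aspherical four-manifolds with polycyclic fundamental group which restricts to a homeomorphism of the boundaries is homotopic, relative to the boundary, to a homeomorphism (\cite[Theorem 11.5]{FQ}).
\end{enumerate}

\begin{lemma}\label{split}
There is a homeomorphism $E'\cong N\#(S^2\times S^2)$, equal to the identity on the boundary, such that the classes $\alpha,\beta\in\pi_2(E')$ of the two factors, suitably based and oriented, satisfy
\begin{equation*}
\xi(\alpha)=0,\qquad\xi(\beta)=\Delta(t).
\end{equation*}
\end{lemma}
\begin{proof}
Let $H=\pi_2(M')$, with its equivariant intersection form $\lambda$. As $\Z$ has cohomological dimension one, duality and universal coefficients show that $\lambda$ is non-singular. So $H$ is the dual of a finitely generated module over $\Lambda$, which has global dimension two. Hence $H$ is projective, and finitely generated projective $\Lambda$-modules are free. The other homology modules of the universal cover are torsion, so the rank of $H$ is $\chi(M')=2$.
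\par
By (b), the image of $\xi:H\rightarrow\Lambda$ is the annihilator of $x$, which is the free module $(\Delta)$. We can therefore choose a basis $\alpha,\beta$ of $H$ with $\xi(\alpha)=0$ and $\xi(\beta)=\Delta$. By (a), the class of the belt sphere is non-zero. It lies in the kernel of $\xi$ and has vanishing square, because the belt sphere has trivial normal bundle. It is thus a non-zero multiple of $\alpha$, and as $\Lambda$ is a domain we get $\lambda(\alpha,\alpha)=0$. Non-singularity now implies that $\lambda(\alpha,\beta)$ is a unit, and we rescale $\alpha$ so that it equals $1$.
\par
Since $w_2(M')=0$, each $z\in H$ is represented by a framed immersion, and $\lambda(z,z)=\mu(z)+\overline{\mu(z)}$. As $\Z$ has no elements of order two, $\mu(z)$ vanishes if and only if $\lambda(z,z)$ does. Subtracting from $\beta$ a suitable multiple of $\alpha$, which does not change $\xi(\beta)$, we arrange that $\mu(\alpha)=\mu(\beta)=0$.
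\par
Next, the map $\pi_2(E')\rightarrow H$ is an isomorphism. Indeed, by excision $H_2(M',E';\Lambda)=0$ and $H_3(M',E';\Lambda)=\Z$. The latter is generated by the image of a fiber disjoint from $x$, which is a cycle in the universal cover of $M'$. By (i) we can then write $E'\cong E''\#(S^2\times S^2)$, with factors $\alpha$ and $\beta$.
\par
The inclusion of $\partial E''=\partial N$ in $E''$ is an isomorphism on fundamental groups, and $H_2(E'';\Lambda)=0$. By duality $H_3(E'';\Lambda)$ and $H_4(E'';\Lambda)$ vanish too. So $E''$ is aspherical, and the identity of $\partial N$ extends to a homotopy equivalence $E''\rightarrow N$. We conclude by (ii).
\end{proof}

\vspace{0.5cm}
\section{Changing the smooth structure}\label{construction}

Throughout this section $X$ and $S$ are as in Theorem \ref{main}, and $\pi=\pi_1(X)$. We construct $X'$, compute its fundamental group and its bordism classes, and then build the $s$-cobordism.
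\\
\par
\textbf{The construction. }Let $X_0$ be the result of surgery on $S$, and set $G=\pi_1(X_0)=\pi_1(X\setminus S)$. By hypothesis there are a meridian $r\in G$ and an orientation-reversing element $a\in G$ such that
\begin{equation}\label{commute}
a^2ra^{-2}=r.
\end{equation}
The manifold $X$ is recovered from $X_0$ by surgery on a framed loop representing $r$, with belt sphere $S$, and $\pi$ is the quotient of $G$ by the normal closure of $r$. We also write $a$ for its image in $\pi$.
\par
Represent $a$ by an embedded loop away from the surgery region, so that it lies in both $X_0$ and $X$. Identify a tubular neighborhood of it with $N$ in such a way that $t$ corresponds to $a$, and place the basepoint on $\partial N$. Define
\begin{equation*}
X_1=(X_0\setminus\mathrm{int}N)\cup_{\partial N} E.
\end{equation*}
Its fundamental group is the quotient of $G*\Gamma$ by the relation $t=a$. It contains the two disjoint framed loops $r$ and $x$. Let $V$ be the trace of the surgery on both of them, with $2$-handles $h_r$ and $h_x$. Its outgoing boundary is
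\begin{equation}\label{Y}
Y=(X\setminus\mathrm{int}N)\cup_{\partial N} E',
\end{equation}
and $\pi_1(V)=\pi_1(Y)=\pi$.
\par
Now slide $h_r$ over $h_x$ to obtain a handle $h_c$ attached along a loop representing $c=rx$. Since $r$ is trivial in $\pi$, we have
\begin{equation}\label{slide}
h_c=h_r+h_x\in H_2(V,X_1;\Z\pi).
\end{equation}
We define $X'$ to be the level of $V$ reached after attaching $h_c$ alone. Thus $X'$ is a smooth manifold, obtained from $X_1$ by surgery on $c$, and $Y$ is obtained from $X'$ by surgery on $x$. We denote by $S'\subset Y$ the belt sphere of this last surgery.

\begin{lemma}\label{group}
The loop $x$ is null-homotopic in $X'$. Hence the inclusion $X'\subset V$ induces an isomorphism $\pi_1(X')\cong\pi$.
\end{lemma}
\begin{proof}
In $\pi_1(X')$ we have $x=r^{-1}$ and $t=a$, so by (\ref{commute}) the commutator $t^2xt^{-2}x^{-1}$ is trivial. In $\Gamma$ this commutator is $(A^2-1)x$, and by (\ref{identity}) its conjugate by $t$ is $A(A^2-1)x=-x$. The second assertion follows because $\pi_1(V)$ is the quotient of $\pi_1(X')$ by the normal closure of $x$.
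\end{proof}

\begin{lemma}\label{bordism}
We have $w_2(X')=0$ and $\B(X')=\B(X)+8$.
\end{lemma}
\begin{proof}
A $\Pin$ structure on $X$ extends uniquely over the trace of the surgery on $S$. This gives a bordant structure on $X_0$, for which the framing of $r$ is compatible. Attaching $N\times[0,1]$ to a collar on $X_0\amalg M_A$ along the two copies of $N$ gives a bordism from $X_0\amalg M_A$ to $X_1$. By Lemma \ref{eight}, exactly one of the structures on $M_A$ extends over it together with the given one on $X_0$. For the resulting structure on $X_1$ the framings of both $r$ and $x$ are compatible. It therefore extends over $V$ and induces a structure on $X'$, and in $\Omega_4^{\Pin}$ we have
\begin{equation*}
[X']=[X_1]=[X_0]+[M_A]=[X]+8.
\end{equation*}
The fundamental groups of all these bordisms map compatibly to $\pi$, so the assignment from structures on $X$ to structures on $X'$ is equivariant for the action of $H^1(\pi;\Z/2)$. By Lemma \ref{group} it is a bijection.
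\end{proof}

\vspace{0.3cm}
\textbf{The $s$-cobordism. }By (\ref{Y}) and Lemma \ref{split} there is a homeomorphism
\begin{equation}\label{homeo}
Y\cong X\#(S^2\times S^2)
\end{equation}
which is the identity on $X\setminus\mathrm{int}N$. Surgery on $S'$ turns $Y$ into $X'$. We look for a second sphere, algebraically dual to $S'$, along which surgery turns $Y$ into $X$.

\begin{prop}\label{dual}
There is a locally flat sphere $\Sigma\subset Y$ with trivial normal bundle such that:
\begin{enumerate}
\item surgery on $\Sigma$ yields a manifold homeomorphic to $X$, and the meridian of $\Sigma$ is null-homotopic in $Y\setminus\Sigma$;
\item the equivariant intersection number of $\Sigma$ and $S'$, suitably based and oriented, is $1$.
\end{enumerate}
\end{prop}
\begin{proof}
Consider the map $j:\pi_2(Y)\rightarrow\Z\pi\cdot h_r\oplus\Z\pi\cdot h_x$ associated with the original handle decomposition of $V$. The belt sphere of $h_r$ is $S\subset X\setminus N$, while that of $h_x$ lies in $E'$. By (a) and Lemma \ref{split}, the factors of $S^2\times S^2$ in (\ref{homeo}) satisfy
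\begin{equation*}
j(\alpha)=0,\qquad j(\beta)=\Delta(a)h_x.
\end{equation*}
Apply (b) to the surgery on $r$ which turns $X_0$ into $X$. By (\ref{commute}), the element $a^2-1$ annihilates the class of $r$ in $H_1(X_0;\Z\pi)$. So there is an element of $\pi_2(X)$ whose intersection number with $S$ is $a^2-1$. By general position it is represented in $X\setminus N$, and it defines a class $\gamma\in\pi_2(Y)$ with
\begin{equation*}
j(\gamma)=(a^2-1)h_r.
\end{equation*}
For any $\kappa\in\Z\pi$, equations (\ref{slide}) and (\ref{identity}) then give
\begin{equation}\label{one}
j(\beta+a\gamma+\kappa\alpha)=a(a^2-1)h_r+\Delta(a)h_x=a(a^2-1)h_c+h_x.
\end{equation}
Apply (a) to the handle decomposition $h_c,h_x$ of $V$, in which the belt sphere of $h_x$ is $S'$. By (\ref{one}), every class of the form $\beta+a\gamma+\kappa\alpha$ has intersection number $1$ with $S'$.
\par
It remains to embed one of these classes. We work in the smooth structure of the right hand side of (\ref{homeo}), and denote by $\Sigma_\alpha$ and $\Sigma_\beta$ the two factors. Tube $\Sigma_\beta$ to a generically immersed sphere in $X\setminus N$ so as to represent $\beta+a\gamma$. The resulting immersed sphere meets $\Sigma_\alpha$ transversely in one point. Its normal Euler number is even because $w_2(X)=0$, and we make it zero by adding local kinks. We then remove each double point by tubing one of the two sheets, along the other, into a parallel copy of $\Sigma_\alpha$ (the Norman trick). This changes the homotopy class by a multiple of $\alpha$, and changes neither the normal Euler number nor the intersection with $\Sigma_\alpha$. Let $\Sigma$ be the embedded sphere so obtained.
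\par
The spheres $\Sigma$ and $\Sigma_\alpha$ have trivial normal bundles and meet transversely in one point. In particular the meridian of $\Sigma$ bounds a disk in $\Sigma_\alpha$ disjoint from $\Sigma$. A regular neighborhood of $\Sigma\cup\Sigma_\alpha$ is a punctured $S^2\times S^2$, and surgery on either sphere has the effect of replacing this neighborhood by a ball. Since surgery on $\Sigma_\alpha$ gives $X$, so does surgery on $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Glue the traces of the surgeries on $\Sigma$ and on $S'$ along $Y$. We obtain a topological cobordism $C$ from $X$ to $X'$ consisting of a $2$-handle with belt sphere $\Sigma$ and a $3$-handle with attaching sphere $S'$. The $2$-handle is attached along a null-homotopic loop in $X$ by Proposition \ref{dual}. The $2$-handle dual to the $3$-handle is attached along a null-homotopic loop in $X'$ by Lemma \ref{group}. So the inclusions of $X$, $Y$ and $X'$ in $C$ all induce isomorphisms of fundamental groups.
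\par
The handle chain complex of $(C,X)$ is $\Z\pi\rightarrow\Z\pi$, and its differential is the equivariant intersection number of $S'$ and $\Sigma$. By Proposition \ref{dual} this is of the form $\pm g$ with $g\in\pi$. The same holds for $(C,X')$, so $C$ is an $s$-cobordism. If $\pi$ is good it is a topological product (\cite[Theorem 7.1A]{FQ}). The statement about $\B(X')$ is Lemma \ref{bordism}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{pres}]
Attach to $D^5$ a $1$-handle for each generator, orientable or not according to $w$, and choose a $\Pin$ structure. Then attach a $2$-handle along each relator with the compatible framing. We obtain a $\Pin$ five-manifold $W$. Its boundary $X$ has fundamental group $\pi$ and Euler characteristic $2\chi(W)=2(1-k+l)$. As $H^1(W;\Z/2)\rightarrow H^1(X;\Z/2)$ is an isomorphism, every $\Pin$ structure on $X$ extends over $W$, so $\B(X)=\{0\}$.
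\par
Let $S$ be the belt sphere of the handle attached along $r_1$. The fundamental group of $X\setminus S$ is $\langle g_1,\dots,g_k\mid r_2,\dots,r_l\rangle$, and $r_1$ is a meridian. Theorem \ref{main} provides a manifold $X'$ homeomorphic to $X$ with $\B(X')=\{8\}$.
\end{proof}

\vspace{0.5cm}
\section{Cyclic groups and universal covers}\label{covers}

For the presentation $\langle a\mid a^n\rangle$, the manifold $X$ in the proof of Corollary \ref{pres} is $R_n$. We let $R_n'$ be the corresponding manifold $X'$. Here $X_0=S^1\ttimes S^3$ is the double of $N$, so we can take $X_1=M_A$. Hence $R'_n$ is the result of compatible surgery on the single loop
\begin{equation*}
t^nx\in\pi_1(M_A).
\end{equation*}

\begin{remark}
For $n=2$ the factor $x$ is not needed, and an exotic $S^2$-bundle over $\mathbb{R}P^2$ is related to the mapping torus by a single surgery in \cite{BT}. For general $n$, surgery on $t^n$ gives a manifold with fundamental group $\mathrm{coker}(A^n-1)\rtimes\Z/n$.
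\end{remark}

To identify the universal cover of $R_n'$ we use Gompf's fishtail lemma (\cite[Lemma 2.2]{Go2}), much as it is used there for Cappell-Shaneson spheres. Its statement is the following. Let $T$ be a torus in an oriented hypersurface of an oriented four-manifold $Z$. Suppose an essential circle $\ell\subset T$ bounds an embedded disk in $Z$ with interior disjoint from $T$, and that the normal framing of the disk differs by $\pm1$ from the one defined along $\ell$ by $T$. Then cutting $Z$ along the hypersurface and regluing by a power of the Dehn twist along $T$ parallel to $\ell$ does not change its diffeomorphism type.

\begin{lemma}\label{standard}
Let $B\in SL_3(\Z)$, and equip $M_B$ with a spin structure which restricts to the Lie structure on the fibers. Let $s\in\pi_1(M_B)$ be the class of the zero section, and $e_1,e_2,e_3$ the standard basis of $\Z^3$. Then compatible surgery on $(s,e_1,e_2,e_3)$ yields $\#^3S^2\times S^2$.
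\end{lemma}
\begin{proof}
Let $D\subset T^3$ be a small ball around the origin, and $\mathcal{G}$ the group of isotopy classes of diffeomorphisms of $T^3$ which are the identity on $D$. The orientation-preserving mapping class group of $T^3$, with or without a marked point, is $SL_3(\Z)$ (\cite{Wa}). So there is an exact sequence
\begin{equation*}
\pi_1(SO(3))\rightarrow\mathcal{G}\rightarrow SL_3(\Z)\rightarrow1,
\end{equation*}
in which the generator of $\pi_1(SO(3))$ is sent to the twist $\delta$ along a sphere parallel to $\partial D$. This element is central and $\delta^2=1$.
\par
For $f\in\mathcal{G}$, let $Z(f)$ be obtained from the mapping torus of $f$ by four surgeries. The first is on the zero section, with the product framing of $D\times S^1$. The other three are on straight circles parallel to $e_1,e_2,e_3$, lying in distinct fibers, each with the framing which is \textit{not} translation invariant. The latter is the compatible framing for the Lie structure. If $f$ is a lift of $B$, then $f$ and $f\delta$ account for the two framings of $s$. So the manifold in the statement is $Z(f)$ for some $f$, and this $Z(f)$ is spin. We show that the diffeomorphism type of $Z(f)$ does not depend on $f$.
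\par
For $i\neq k$, let $\tau_{ik}\in\mathcal{G}$ be the Dehn twist parallel to $e_i$ along the torus $T_k$ on which the $k$th coordinate equals $1/2$. We claim that these twists generate $\mathcal{G}$. They map to the elementary matrices, which generate $SL_3(\Z)$, so it is enough to express $\delta$ in terms of them. Let $\rho\in\mathcal{G}$ be the lift of $\mathrm{diag}(1,-1,-1)$ obtained by undoing the rotation near the origin through rotations about the first axis. Then $\rho^2=\delta$. Some product of twists equals $\rho$ or $\rho\delta$, and in both cases its square is $\delta$.
\par
Now $Z(f\tau_{ik}^{\pm1})$ is obtained from $Z(f)$ by cutting along a neighborhood of $T_k$ in a fiber and regluing by the twist. A straight circle $\ell\subset T_k$ parallel to $e_i$ is joined to the surgery circle parallel to $e_i$ by a flat annulus transverse to the fibers. This annulus meets $T_k$ only in $\ell$, and in general position it misses the other three surgery circles. We can represent the framing of the surgery circle by rotating the translation invariant framing once about the direction of the annulus. The annulus then meets the boundary $S^1\times S^2$ of the surgery region in $S^1\times\{p\}$, where $p$ is a pole of the rotation, and we cap it off with $D^2\times\{p\}$. The normal framing of the resulting disk differs by $\pm1$ from the translation invariant one, which is the one defined by $T_k$. By Gompf's lemma $Z(f\tau_{ik}^{\pm1})\cong Z(f)$. Hence $Z(f)\cong Z(1)$ for all $f$.
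\par
Finally, set $T^3_0=T^3\setminus\mathrm{int}D$. Surgery on the zero section of $T^3\times S^1$ with the product framing gives $\partial(T_0^3\times D^2)$. So $Z(1)$ is the boundary of the five-manifold obtained from $T^3_0\times D^2$ by attaching $2$-handles along $e_1,e_2,e_3$. The manifold $T^3_0\times D^2$ has one $0$-handle, three $1$-handles corresponding to the $e_i$, and three $2$-handles. The new handles cancel the $1$-handles, and we are left with $D^5$ and three $2$-handles. Therefore $Z(1)$ is a connected sum of three $S^2$-bundles over $S^2$, and as it is spin they are all trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cyclic}]
By the proof of Corollary \ref{pres}, the manifolds $R_n$ and $R_n'$ are homeomorphic, while $\B(R_n)=\{0\}$ and $\B(R_n')=\{8\}$. Hence they are not stably diffeomorphic.
\par
The universal cover of $R_n$ is obtained from $S^1\times S^3$ by compatible surgery on $n$ copies of a generator $s$. This tuple is Nielsen equivalent to $(s,1,\dots,1)$, so the result is $\#^{n-1}S^2\times S^2$.
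\par
The $n$-fold cyclic cover of $M_A$ is $M_B$ with $B=A^n\in SL_3(\Z)$, and its zero section represents $s=t^n$. By Lemma \ref{eight}, a $\Pin$ structure on $M_A$ lifts to a spin structure on $M_B$ which is the Lie structure on the fibers. The universal cover of $R'_n$ is obtained from $M_B$ by compatible surgery on the $n$ lifts of $t^nx$, that is, on
\begin{equation*}
(s\cdot x,\ s\cdot Ax,\ \dots,\ s\cdot A^{n-1}x).
\end{equation*}
This tuple is Nielsen equivalent to
\begin{equation*}
(s\cdot x,\ (A-1)x,\ (A^2-1)x,\ \dots,\ (A^{n-1}-1)x).
\end{equation*}
As $n\geq4$, it contains $(A-1)x$, $(A^2-1)x$ and $(A^3-1)x$. These form a basis of $\Z^3$, because $A-1$ is invertible and $x,Ax,A^2x$ is a basis. So the tuple is Nielsen equivalent to $(s,e_1,e_2,e_3,1,\dots,1)$, with $n-4$ trivial entries. By Lemma \ref{standard} the universal cover is $\#^{n-1}S^2\times S^2$.
\par
Lastly, let $n$ be divisible by four, and let $X$ be a closed non-orientable four-manifold with $w_2=0$ and fundamental group $\Z/n$. Its universal cover is closed and simply connected, so $\chi(X)>0$. The class $w_1$ is the reduction of a class with $\Z/4$ coefficients, so $w_1^2=\mathrm{Sq}^1w_1=0$. The Wu class $v_2=w_2+w_1^2$ therefore vanishes, and so does $w_4=v_2^2$. Hence $\chi(X)$ is even, and $\chi(X)\geq2=\chi(R_n)$.
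\end{proof}

\vspace{0.5cm}
\end{document}
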